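\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\uu}{\mathfrak u}

\begin{document}

\begin{center}
\Large \textbf{Li-Yorke chaos without contraction in hybrid systems\\ on Poisson stable time scales}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}

\noindent
We study dynamic equations on a time scale whose input is generated by a map of positive topological entropy and enters the equation injectively. If the time scale and the right hand side are Poisson stable, and every input admits a solution bounded on a half-line, we prove that the equation has a scrambled Cantor set of bounded solutions. No Lipschitz, regressivity, asymptotic stability or uniqueness condition is imposed. The result holds for each individual equation, and not only for almost every member of a family. For unions of intervals we show that Poisson stability is also necessary for all such equations to be chaotic. The theorem of Akhmet and Fen on periodic time scales is recovered under weaker hypotheses. A pendulum-type equation on a quasi-periodic time scale illustrates the results.

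\vspace{0.2cm}

\noindent \textbf{Keywords:} Li-Yorke chaos; Dynamic equations on time scales; Poisson stability; Weakly mixing sets; Topological entropy; Hybrid systems

\section{Introduction}\label{sec1}

Chaos and time scales meet whenever a system that runs intermittently is driven by an irregular signal. The calculus of Hilger \cite{Hilger,Bohner} treats continuous, discrete and intermittent time in one framework, and the scrambled sets of Li and Yorke \cite{LiYorke} give a precise meaning to irregularity.

The two subjects were brought together by Akhmet and Fen \cite{AF}. They considered the system
\begin{equation}\label{quasi}
y^{\Delta}(t)=Ay(t)+f(t,y(t))+g(t,\zeta)
\end{equation}
on a periodic time scale $\T_0=\bigcup_{k}[\theta_{2k-1},\theta_{2k}]$, where $g(t,\zeta)=\zeta_k$ on the $k$th interval and $\zeta$ is an orbit of a map $F$. Using the reduction to impulsive equations from \cite{AT}, they proved that Li-Yorke chaos passes from $F$ to the bounded solutions. Their linear part is regressive and exponentially stable, and $f$ is bounded and periodic, with a Lipschitz constant that satisfies two smallness inequalities. They also pointed out the difficulty of verifying chaos on more general time scales. The approach was later applied to neural networks \cite{FF}, homoclinic motions \cite{Fen} and modulo periodic Poisson stable solutions \cite{TF}. In these studies the time scale is periodic, and each input has a single bounded solution.

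Topological dynamics offers another route. Positive entropy implies Li-Yorke chaos \cite{BGKM}, the existence of weakly mixing sets \cite{BH}, and chaos along any prescribed sequence of times \cite{HLY,Liu}. These theorems can be applied to the period map of a periodic equation. A nonperiodic equation, however, is only one fiber of a skew product over its hull \cite{Sell}. Entropy methods give chaos in almost every fiber \cite{HuangLu,LTZ}, and the theory of weakly mixing extensions gives it in a residual set of fibers \cite{AGHSY}. Neither conclusion decides whether the equation one started from is chaotic. The present paper addresses that question.

Let $\T$ be a time scale, and let $\{\tau_k\}_{k\in\Z}\subset\T$ be a strictly increasing sequence with $\tau_0=0$ and $\tau_k\to\pm\infty$ as $k\to\pm\infty$. We consider the equation
\begin{equation}\label{main}
y^{\Delta}(t)=h\big(t,y(t),g(t,\zeta)\big),\quad t\in\T,\ y\in\R^d,
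\end{equation}
where $g(t,\zeta)=\zeta_k$ for $\tau_k\le t<\tau_{k+1}$. The \emph{input} $\zeta=\{\zeta_k\}_{k\in\Z}$ satisfies
\begin{equation}\label{map}
\zeta_{k+1}=F(\zeta_k),
\end{equation}
where $F$ is a continuous self-map of a compact subset $\Lambda$ of a Euclidean space. System (\ref{quasi}) on $\T_0$ is the special case $\tau_k=\theta_{2k-1}$, after a shift of time. The choices $\T=\R$ and $\T=\Z$ are also allowed.

Our main result, Theorem \ref{thm1}, shows that positive entropy of $F$ produces a scrambled Cantor set for \emph{every} Poisson stable equation (\ref{main}) that has bounded solutions and depends injectively on the input. The nonlinearity may be large and merely continuous, and an input may have many bounded solutions. The chaos is also stronger than that of Li and Yorke, since the shifts of the solutions approximate every continuous self-map of the Cantor set. Theorem \ref{thm2} contains Theorem 4.1 of \cite{AF}, and for interval maps it removes the Lipschitz condition, both smallness inequalities and regressivity. Theorem \ref{thm3} shows that Poisson stability is the exact condition on a time scale of the form $\T_0$.

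The key step is Lemma \ref{lift}, which lifts a weakly mixing set of $F$ to the solutions of one given equation. It uses the action of ultrafilters on closed sets, the circle operation of Ellis, Glasner and Shapiro \cite{EGS}. Idempotents were used in \cite{AGHSY} to lift rigid sets through extensions of minimal systems. Here no minimality is assumed, and the fiber is prescribed.

Section \ref{sec2} contains the hypotheses and the tools, and Section \ref{sec3} treats bounded solutions. The three theorems are proved in Section \ref{sec4}. Examples are given in Section \ref{sec5}, and Section \ref{sec6} concludes the paper.

\section{Preliminaries}\label{sec2}

We refer to \cite{Bohner} for the calculus on time scales. For $s\in\R$ put $\fl{s}=\max\{t\in\T:t\le s\}$. A solution of (\ref{main}) on $\T$, or on $\T\cap[0,\infty)$, is always extended affinely over the gaps of $\T$. In these terms, the $\Delta$-integral form of (\ref{main}) is
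\begin{equation}\label{int}
y(t)=y(0)+\int_0^t h\big(\fl{s},y(\fl{s}),g(s,\zeta)\big)\,ds .
\end{equation}
We take (\ref{int}), for $t\in\R$ or $t\ge0$ respectively, as the definition of a solution. The integrand is constant on each gap, so a function satisfying (\ref{int}) is automatically affine there. Unless a half-line is mentioned, solutions are defined for all times. Convergence of solutions means uniform convergence on bounded intervals.

Let $\Theta$ be the compact metrizable space of all inputs. The left shift on any space of two-sided sequences is denoted by $S$. By compactness, $\{\zeta_0:\zeta\in\Theta\}=\bigcap_{k\ge0}F^k(\Lambda)$.

The following conditions will be used.
\begin{enumerate}
\item[\textbf{(C1)}] The function $h(t,y,\eta)$ is Borel measurable in $t$ and continuous in $(y,\eta)$. For every $R>0$ there is $M_R>0$ such that $\|h(t,y,\eta)\|\le M_R$ for $t\in\T$, $\|y\|\le R$ and $\eta\in\Lambda$;
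\item[\textbf{(C2)}] The map $\eta\mapsto h(t,y,\eta)$ is one-to-one for all $t$ and $y$;
\item[\textbf{(C3)}] For every $\zeta\in\Theta$, equation (\ref{main}) has a solution that is defined and bounded on $\T\cap[0,\infty)$.
\end{enumerate}
Condition (C2) is automatic for an additive input. By (C1), a solution bounded by $R$ has Lipschitz constant at most $M_R$.

To define Poisson stability, we regard the equation as a point of a function space. Let $\mathcal E$ consist of the triples $(\tau,b,H)$, where $\tau=\{\tau_k\}_{k\in\Z}$ is a real sequence with $\tau_0=0$, $b:\R\to\R$ is measurable, $H(s,y,\eta)$ is measurable in $s\in\R$ and continuous in $(y,\eta)$, and all the seminorms
$$
\max_{|k|\le l}|\tau_k|+\int_{-l}^{l}\Big(|b(s)|+\sup_{\|y\|\le l,\ \eta\in\Lambda}\|H(s,y,\eta)\|\Big)ds,\quad l\in\N,
$$
are finite. Functions that agree for almost every $s$ are identified. Let $\varrho$ be a metric for the topology of these seminorms. Translation is jointly continuous in $L^1_{loc}$, also for functions with values in a separable Banach space. Hence the map
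$$
\Phi(\tau,b,H)=\big(\{\tau_{k+1}-\tau_1\},\ b(\cdot+\tau_1)-\tau_1,\ H(\cdot+\tau_1,\cdot,\cdot)\big)
$$
is continuous on $\mathcal E$. Equation (\ref{main}) corresponds to the point $e=(\tau,\fl{\cdot},h(\fl{\cdot},\cdot,\cdot))$, and $\Phi^ne$ is the same equation with the origin of time moved to $\tau_n$. A sequence of natural numbers $n_j\to\infty$ is a \emph{return sequence} if $\Phi^{n_j}e\to e$.
\begin{enumerate}
\item[\textbf{(C4)}] Equation (\ref{main}) is Poisson stable, that is, it has a return sequence.
\end{enumerate}
We call the equation \emph{$\omega$-periodic} if $\T+\omega=\T$, $h$ is $\omega$-periodic in $t$, and $\tau_{k+p}=\tau_k+\omega$ for some $p\in\N$ and all $k$. Then $\Phi^pe=e$, so (C4) holds. Nonperiodic cases appear in Theorem \ref{thm3} and Section \ref{sec5}.

A compact set $\Gamma$ with at least two points is \emph{mixing for $F$ along} a sequence $n_j\to\infty$ if, for all open sets $U$ and $V$ that meet $\Gamma$,
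$$
F^{n_j}(\Gamma\cap U)\cap V\ne\emptyset\quad\text{for all large } j .
$$
The same term is used for any continuous self-map of a compact metric space. These are the weakly mixing sets of Blanchard and Huang \cite{BH}, with the times made explicit. Such a set has no isolated points, since $F^{n_j}(\eta)$ cannot lie in two disjoint sets $V$ at once. It is contained in $\bigcap_kF^k(\Lambda)$.
\begin{enumerate}
\item[\textbf{(C5)}] Some set $\Gamma\subset\Lambda$ is mixing for $F$ along a return sequence.
\end{enumerate}
Under (C4), this condition clearly holds if $F$ is topologically mixing on a closed invariant set with more than one point. Lemma \ref{entropy} will show that it holds whenever $F$ has positive entropy.

We need two classical tools. The first is the Rokhlin-Sinai theorem \cite{RS}, \cite[Chapter 18]{Glasner}. Let $S$ be an invertible measure preserving map of a Lebesgue space with $\sigma$-algebra $\mathcal B$, and let $\Pi$ be its Pinsker algebra, the largest invariant $\sigma$-algebra of zero entropy. Then there is a $\sigma$-algebra $\mathcal A$ such that, modulo null sets,
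\begin{equation}\label{RS}
S^{-1}\mathcal A\subset\mathcal A,\qquad \bigvee_{l\ge0}S^l\mathcal A=\mathcal B,\qquad \bigcap_{l\ge0}S^{-l}\mathcal A=\Pi .
\end{equation}

The second is the compact semigroup $\N^*=\beta\N\setminus\N$ of free ultrafilters on $\N$ \cite{HS}. Its addition satisfies
$$
(\pp+\qq)\text{-}\lim_n x_n=\pp\text{-}\lim_m\ \qq\text{-}\lim_n x_{m+n}
$$
whenever the limits on the right exist. By the Ellis-Numakura lemma, every nonempty closed subsemigroup of $\N^*$ contains an element $\uu$ with $\uu+\uu=\uu$.

For a continuous self-map $S$ of a compact metric space and a nonempty compact set $B$, put $\pp\circ B=\pp\text{-}\lim_n S^n(B)$, the limit being taken in the Hausdorff metric. The set $\pp\circ B$ is continuous in $\pp$ and monotone in $B$, and $(\pp+\qq)\circ B=\pp\circ(\qq\circ B)$. If a continuous map $\pi$ satisfies $\pi S=F\pi$, then $\pi(\pp\circ B)=\pp\circ\pi(B)$, where the operation on the right is that of $F$.

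\section{Bounded solutions}\label{sec3}

An input need not determine a bounded solution, but a solution does determine its input.

\begin{lemma}\label{ident}
Under (C1) and (C2), a function is a solution of (\ref{main}) for at most one input.
\end{lemma}

\noindent\textbf{Proof.} Suppose that $y$ satisfies (\ref{int}) with both $\zeta$ and $\tilde\zeta$. Differentiation gives $h(\fl s,y(\fl s),\zeta_k)=h(\fl s,y(\fl s),\tilde\zeta_k)$ for almost every $s\in(\tau_k,\tau_{k+1})$. By (C2), $\zeta_k=\tilde\zeta_k$. $\square$

\medskip
The next lemma describes the limits of shifted solutions.

\begin{lemma}\label{limit}
Suppose that (C1) holds, and fix $R>0$.
\begin{enumerate}
\item[(i)] The set of pairs $(\zeta,y)$, where $y$ is a solution with input $\zeta$ that is bounded by $R$, is compact. The same is true for solutions on $[0,\infty)$.
\item[(ii)] Let $\{n_j\}$ be a return sequence, and let $y_j$ be solutions on $[0,\infty)$, bounded by $R$, with inputs $\zeta^j$. Then, along a subsequence, $S^{n_j}\zeta^j\to\zeta$ and $y_j(\tau_{n_j}+\cdot)\to y$, where $y$ is a solution on $\R$ with input $\zeta$ that is bounded by $R$.
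\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} We prove (ii). Put $t_j=\tau_{n_j}$, $x_j=y_j(t_j+\cdot)$ and $b_j(s)=\fl{s+t_j}-t_j$. The functions $x_j$ are defined on $[-t_j,\infty)$, bounded by $R$ and $M_R$-Lipschitz. By the Arzel\`a-Ascoli theorem and the compactness of $\Theta$, we may assume that $x_j\to y$ and $S^{n_j}\zeta^j\to\zeta$. Since $\Phi^{n_j}e\to e$, we may also assume that, for almost every $s$,
$$
b_j(s)\to\fl s,\qquad \sup_{\|x\|\le R,\ \eta\in\Lambda}\big\|h(\fl{s+t_j},x,\eta)-h(\fl s,x,\eta)\big\|\to0 .
$$
Moreover, $\tau_{k+n_j}-t_j\to\tau_k$ for each $k$. Thus, if $\tau_k<s<\tau_{k+1}$, then $g(s+t_j,\zeta^j)=\zeta^j_{k+n_j}$ for large $j$, and this tends to $\zeta_k$. Dominated convergence in the identity
$$
x_j(t)=x_j(0)+\int_0^t h\big(\fl{s+t_j},x_j(b_j(s)),g(s+t_j,\zeta^j)\big)\,ds
$$
gives (\ref{int}). Part (i) follows from the same argument with $n_j=0$. $\square$

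\medskip
For system (\ref{quasi}), bounded solutions exist without any smallness condition. In the next lemma $\T$ is any $\omega$-periodic time scale, $\Lambda\subset\R^d$, and $X$ is the monodromy matrix of $y^\Delta=Ay$, defined by $y(\omega)=Xy(0)$. The matrix $X$ may be singular.

\begin{lemma}\label{exist}
Let system (\ref{quasi}) be $\omega$-periodic, with $f$ bounded, Borel measurable in $t$ and continuous in $y$. Suppose that $X$ has no eigenvalue of modulus one. Then every input has a bounded solution, and all bounded solutions have a common bound. If $S^{mp}\zeta=\zeta$, then the input $\zeta$ has an $m\omega$-periodic solution.
\end{lemma}

\noindent\textbf{Proof.} For a bounded measurable function $w$, consider the equation
$$
y(t)=y(0)+\int_0^t\big(Ay(\fl s)+w(s)\big)\,ds .
$$
It is uniquely solvable forward from each moment $i\omega$, $i\in\Z$. By Gronwall's inequality, the solution is bounded on $[i\omega,(i+1)\omega]$ by $e^{\omega\|A\|}(\|y(i\omega)\|+\omega\|w\|_\infty)$. Also,
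$$
y((i+1)\omega)=Xy(i\omega)+w_i,\qquad \|w_i\|\le\omega e^{\omega\|A\|}\|w\|_\infty .
$$
Since $X$ is hyperbolic, this recursion has exactly one bounded solution on $\Z$, which is obtained by summing geometric series in the stable and unstable subspaces. Hence the integral equation has a unique bounded solution $Lw$, and $\|Lw\|_\infty\le c\|w\|_\infty$ with $c$ independent of $w$.

Put $M=\sup\|f\|+\max_{\eta\in\Lambda}\|\eta\|$. The set $\mathcal D$ of functions that are bounded by $cM$ and have Lipschitz constant at most $(c\|A\|+1)M$ is compact and convex in $C(\R,\R^d)$. The operator
$$
y\mapsto L\big(f(\fl\cdot,y(\fl\cdot))+g(\cdot,\zeta)\big)
$$
maps every continuous function into $\mathcal D$, and its fixed points are the bounded solutions. It is continuous on $\mathcal D$. Indeed, if $y_j\to y$, then by dominated convergence every limit point of the images is a bounded solution of the limiting linear equation, and that solution is unique. If $S^{mp}\zeta=\zeta$, uniqueness also shows that the operator preserves $m\omega$-periodicity. The Schauder-Tychonoff theorem, applied to $\mathcal D$ and to its $m\omega$-periodic members, completes the proof. $\square$

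\section{The chaotic dynamics}\label{sec4}

A pair of solutions $\varphi,\tilde\varphi$ is \emph{proximal} if for all $\epsilon,E>0$ there is $m\in\N$ such that $\|\varphi(t)-\tilde\varphi(t)\|<\epsilon$ on $\T\cap[\tau_m,\tau_m+E]$. It is \emph{frequently $(\epsilon_0,\Delta)$-separated} if there are points $t_q\in\T$, $t_q\to\infty$, such that $\|\varphi(t)-\tilde\varphi(t)\|>\epsilon_0$ on $\T\cap[t_q-\Delta,t_q+\Delta]$. We say that it is frequently separated if this holds for some $\epsilon_0,\Delta>0$. A \emph{Li-Yorke pair} is proximal and frequently separated. A set of solutions is \emph{scrambled} if any two of its members form a Li-Yorke pair.

On a periodic time scale $\T_0$, each set $\T_0\cap[t_q-\Delta,t_q+\Delta]$ contains an interval of a fixed positive length. Our Li-Yorke pairs are therefore Li-Yorke pairs in the sense of \cite{AF}.

For solutions bounded by $R$ we have the criterion
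\begin{equation}\label{sep}
\limsup_{s\to\infty,\ s\in\R}\|\varphi(s)-\tilde\varphi(s)\|>3\epsilon_0\ \Longrightarrow\ \text{the pair is frequently }(\epsilon_0,\epsilon_0/M_R)\text{-separated}.
\end{equation}
Indeed, $\varphi-\tilde\varphi$ is affine on each gap, so its norm exceeds $3\epsilon_0$ at arbitrarily large points of $\T$, and it is $2M_R$-Lipschitz.

The first lemma synchronizes the mixing of $F$ with the returns of the equation. It combines two standard arguments: mixing relative to the Pinsker algebra, and recurrence along sets of differences.

\begin{lemma}\label{entropy}
If (C4) holds and $F$ has positive topological entropy, then (C5) holds.
\end{lemma}

\noindent\textbf{Proof.} The shift $S$ on $\Theta$ is the natural extension of $F$. By the variational principle, it has an invariant Borel probability measure $\mu$ of positive entropy. Let $\Pi$ and $\mathcal A$ be as in (\ref{RS}). We first check that, for $u,v\in L^2(\mu)$,
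\begin{equation}\label{relmix}
\big\|\E(u\cdot v\circ S^n\,|\,\Pi)-\E(u|\Pi)\cdot\E(v|\Pi)\circ S^n\big\|_1\to0\quad\text{as }n\to\infty .
\end{equation}
If $v$ is $S^l\mathcal A$-measurable, then $v\circ S^n$ is $S^{l-n}\mathcal A$-measurable, and the left side is at most
$$
\|\E(u|S^{l-n}\mathcal A)-\E(u|\Pi)\|_2\,\|v\|_2 .
$$
This tends to zero by the reverse martingale theorem. Such functions $v$ are dense in $L^2(\mu)$, and the left side of (\ref{relmix}) never exceeds $2\|u\|_2\|v\|_2$. Thus (\ref{relmix}) holds in general.

Let $\nu_\zeta$ be the conditional distribution of $\zeta_0$ given $\Pi$. Fix a dense sequence $\{f_i\}$ in $C(\Lambda)$, and put
$$
\bar f_i(\zeta)=\int f_i\,d\nu_\zeta,\qquad I_{il}(n,\zeta)=\int f_i\cdot(f_l\circ F^n)\,d\nu_\zeta .
$$
Call an integer $n\ge j$ \emph{$j$-good} for $\zeta$ if $\varrho(\Phi^ne,e)<1/j$ and $|I_{il}(n,\zeta)-\bar f_i(\zeta)\bar f_l(\zeta)|<1/j$ for all $i,l\le j$. We claim that, for every $j$, almost every $\zeta$ has a $j$-good integer.

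Otherwise there is a set $B$ of measure $\gamma>0$ whose points have no $j$-good integer. Passing to a subset of positive measure, we may assume that
$$
|\bar f_i(\zeta)|\,|\bar f_l(\zeta')-\bar f_l(\zeta)|<\frac1{2j}\quad\text{for }\zeta,\zeta'\in B,\ i,l\le j .
$$
Let $D_n$ be the set of $\zeta$ such that $|I_{il}(n,\zeta)-\bar f_i(\zeta)\bar f_l(S^n\zeta)|\ge1/(2j)$ for some $i,l\le j$. By (\ref{relmix}), there is $N\ge j$ with $\mu(D_n)<\gamma^2/2$ for all $n\ge N$.

Let $W$ be the open ball of radius $1/j$ about $e$, and fix an integer $r\ge2/\gamma$. We choose $k_1,\dots,k_r\ge N$ so that $\Phi^ke\in W$ whenever $k$ is a sum of these numbers with distinct indices. This is done by induction. The intersection of $W$ with the sets $\Phi^{-k}W$, over the sums $k$ already obtained, is a neighborhood of $e$, and by (C4) the orbit of $e$ returns to it at arbitrarily large times.

Put $s_0=0$ and $s_i=k_1+\dots+k_i$. The Cauchy-Schwarz inequality, applied to the sum of the indicators of the $r+1$ sets $S^{-s_i}B$, shows that two of these sets have an intersection of measure at least
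$$
\frac{(r+1)^2\gamma^2-(r+1)\gamma}{r(r+1)}\ge\gamma^2-\frac\gamma r\ge\frac{\gamma^2}2 .
$$
So there is $n=s_i-s_{i'}\ge N$ with $\Phi^ne\in W$ and $\mu(B\cap S^{-n}B)>\mu(D_n)$. This $n$ is $j$-good for every point of $(B\cap S^{-n}B)\setminus D_n$. The contradiction proves the claim.

If almost every $\nu_\zeta$ were a point mass, then $\zeta_0$ would be $\Pi$-measurable. By the invariance of $\Pi$, so would every $\zeta_k$, and $\mu$ would have zero entropy. We can therefore choose $\zeta$ such that $\nu=\nu_\zeta$ is not a point mass and $\zeta$ has a $j$-good integer $n_j$ for every $j$. Then $\{n_j\}$ is a return sequence, and
$$
\int u\cdot(v\circ F^{n_j})\,d\nu\to\int u\,d\nu\int v\,d\nu\quad\text{for all }u,v\in C(\Lambda).
$$
Given open sets $U,V$ that meet $\Gamma=\operatorname{supp}\nu$, take nonnegative $u,v$ that are supported in $U,V$ and have positive integrals. It follows that $\Gamma$ is mixing along $\{n_j\}$. $\square$

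\medskip
The next lemma takes the place of the contraction estimates of \cite{AF}. The set $Z$ in it will be the set of solutions of our one equation, and it need not be invariant.

\begin{lemma}\label{lift}
Let $S$ be a continuous self-map of a compact metric space $Y$, and let $\pi:Y\to\Lambda$ be continuous with $\pi S=F\pi$. Let $Z\subset Y$ be a compact set such that, for every return sequence $\{n_j\}$ and all $z_j\in Z$, each accumulation point of $\{S^{n_j}z_j\}$ lies in $Z$. If $\Gamma\subset\pi(Z)$ is mixing for $F$ along a return sequence, then there is a compact set $K\subset Z$ with $\pi(K)=\Gamma$ that is mixing for $S$ along a return sequence.
\end{lemma}

\noindent\textbf{Proof.} Let $\mathcal S$ be the set of all $\pp\in\N^*$ such that
\begin{equation}\label{semi}
\pp\text{-}\lim_n\Phi^ne=e,\qquad \pp\circ\overline{\Gamma\cap U}\supset\Gamma\ \text{ for every open } U \text{ that meets }\Gamma .
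\end{equation}
Both conditions define closed subsets of $\N^*$. Every free ultrafilter concentrated on the given return sequence satisfies them, so $\mathcal S\neq\emptyset$. If $\pp,\qq\in\mathcal S$, then the continuity of $\Phi$ gives $(\pp+\qq)\text{-}\lim_n\Phi^ne=\pp\text{-}\lim_m\Phi^me=e$, and
$$
(\pp+\qq)\circ\overline{\Gamma\cap U}=\pp\circ\big(\qq\circ\overline{\Gamma\cap U}\big)\supset\pp\circ\Gamma\supset\Gamma .
$$
Hence $\mathcal S$ is a closed subsemigroup, and it contains an idempotent $\uu$.

For each $j$, consider the integers $n\ge j$ such that $\varrho(\Phi^ne,e)<1/j$ and $S^n(Z)$ is within Hausdorff distance $1/j$ of $\uu\circ Z$. They form a member of $\uu$. Choosing one of them for each $j$, we obtain a return sequence along which $S^n(Z)\to\uu\circ Z$. By the hypothesis on $Z$, we have $\uu\circ Z\subset Z$.

Let $\mathcal F$ be the family of compact sets $B\subset Z$ such that $\pi(B)\supset\Gamma$ and $\uu\circ B\subset B$. It contains $Z$. The intersection of a chain in $\mathcal F$ has the first property by compactness, and the second by monotonicity. By Zorn's lemma, $\mathcal F$ has a minimal member $B_0$.

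Applying Zorn's lemma again, choose a set $K$ that is minimal among the compact subsets of $B_0$ whose image contains $\Gamma$. No invariance is required of $K$. By minimality, $\pi(K)=\Gamma$, so $K$ has at least two points.

Let $U\subset Y$ be an open set that meets $K$, and put $D=\overline{K\cap U}$. By the minimality of $K$, the set $\Gamma\setminus\pi(K\setminus U)$ is nonempty. It is open in $\Gamma$ and contained in the compact set $\pi(D)$. Therefore (\ref{semi}) gives
$$
\pi(\uu\circ D)=\uu\circ\pi(D)\supset\Gamma .
$$
Furthermore, $\uu\circ D\subset\uu\circ B_0\subset B_0$ and $\uu\circ(\uu\circ D)=\uu\circ D$. Thus $\uu\circ D$ is a member of $\mathcal F$ contained in $B_0$, and the minimality of $B_0$ yields
$$
\uu\circ\overline{K\cap U}=B_0\supset K .
$$
The compact sets that meet a given open set $V$ form an open family in the Hausdorff metric. Consequently, for all open $U,V$ that meet $K$, the set $\{n:S^n(K\cap U)\cap V\ne\emptyset\}$ belongs to $\uu$.

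List the members $U_1,U_2,\dots$ of a countable base of $Y$ that meet $K$. Since $\uu$ is a free filter, for each $j$ there is $m_j\ge j$ such that $\varrho(\Phi^{m_j}e,e)<1/j$ and $S^{m_j}(K\cap U_i)\cap U_l\neq\emptyset$ for all $i,l\le j$. Then $K$ is mixing along the return sequence $\{m_j\}$. $\square$

\medskip
The passage from mixing to a Cantor set is known, and goes back to Xiong and Yang \cite{XY}; see also \cite{BH}. We include a proof of the form that we need.

\begin{lemma}\label{cantor}
If $K\subset Y$ is mixing for $S$ along $\{m_j\}$, then there is a Cantor set $C\subset K$ such that every continuous map $G:C\to K$ is the uniform limit on $C$ of a subsequence of $\{S^{m_j}\}$.
\end{lemma}

\noindent\textbf{Proof.} We construct families $\mathcal W_l$ of $2^l$ nonempty relatively open subsets of $K$, starting with $\mathcal W_0=\{K\}$. As $K$ has no isolated points, each member of $\mathcal W_{l-1}$ contains the disjoint closures of two nonempty relatively open sets of diameter less than $1/l$. Call the resulting sets $W_1,\dots,W_{2^l}$.

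Fix a finite $1/l$-net in $K$, and go through the finitely many tuples $x=(x_1,\dots,x_{2^l})$ of its points. For each tuple, choose $m(l,x)=m_j$ with $j\ge l$ such that every $S^{m_j}(W_i)$ meets the open ball of radius $1/l$ about $x_i$. Then replace $W_i$ by its intersection with the preimage of that ball under $S^{m_j}$. The sets obtained after the last tuple form $\mathcal W_l$.

The set $C=\bigcap_l\bigcup_{W\in\mathcal W_l}\overline W$ is a Cantor set. For each $l$ it is covered by $\mathcal W_l$ and meets every member of $\mathcal W_l$. Given $G$, pick $z_i\in C\cap W_i$ and a point $x_i$ of the net within $1/l$ of $G(z_i)$. On $C\cap W_i$, the distance between $S^{m(l,x)}$ and $G$ is at most $2/l$ plus the oscillation of $G$ on that set. This tends to zero uniformly as $l\to\infty$. $\square$

\medskip
We can now prove the main result.

\begin{theorem}\label{thm1}
Suppose that (C1)--(C4) hold, and that $F$ has positive topological entropy or, more generally, satisfies (C5). Then there are a compact set $\mathcal K$ of bounded solutions of (\ref{main}) and a Cantor set $\Sigma\subset\mathcal K$ with the following properties.
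\begin{enumerate}
\item[(i)] For every continuous map $G:\Sigma\to\mathcal K$ there is a return sequence $\{m_j\}$ such that
$$
\varphi(\tau_{m_j}+t)\to(G\varphi)(t),
$$
uniformly for $\varphi\in\Sigma$ and for $t$ in bounded intervals.
\item[(ii)] The set $\Sigma$ is scrambled. The intervals of proximality and the constants $\epsilon_0,\Delta$ can be chosen the same for all pairs in $\Sigma$.
\item[(iii)] Every $\varphi\in\Sigma$ is frequently separated from every bounded solution with a periodic input.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} By Lemma \ref{entropy} we may assume (C5). Let $\Gamma$ be mixing along the return sequence $\{n_j\}$.

We first find a common bound. For $R\in\N$, let $\Gamma_R$ be the set of $\eta\in\Gamma$ such that some input with $\zeta_0=\eta$ has a solution on $[0,\infty)$ bounded by $R$. These sets are closed by Lemma \ref{limit}(i), and they cover $\Gamma$ by (C3). By Baire's theorem, some $\Gamma_R$ contains a nonempty set $\Gamma\cap U$ with $U$ open. Fix this $R$. For any $\eta\in\Gamma$, mixing provides $\eta_j\in\Gamma\cap U$ with $F^{n_j}(\eta_j)\to\eta$. By Lemma \ref{limit}(ii), there is a solution on $\R$ that is bounded by $R$ and whose input satisfies $\zeta_0=\eta$.

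Let $\mathcal L$ be the compact metrizable space of $M_R$-Lipschitz functions $\R\to\R^d$ bounded by $R$. Put $Y=\Theta\times\mathcal L^{\Z}$, let $S$ shift both sequences, and let $\pi:Y\to\Lambda$ be the coordinate $\zeta_0$. To each solution $\varphi$ bounded by $R$, with input $\zeta$, assign the point
$$
z_\varphi=\big(\zeta,\{\varphi(\tau_k+\cdot)\}_{k\in\Z}\big)\in Y .
$$
By Lemmas \ref{ident} and \ref{limit}(i), these points form a compact set $Z$, and $z_\varphi\mapsto\varphi$ is a homeomorphism onto its image. We have just shown that $\pi(Z)\supset\Gamma$.

The $k$th function in $S^nz_\varphi$ is $\varphi\big(\tau_n+(\tau_{k+n}-\tau_n)+\cdot\big)$, and $\tau_{k+n}-\tau_n\to\tau_k$ along every return sequence. Thus Lemma \ref{limit}(ii) shows that $Z$ satisfies the hypothesis of Lemma \ref{lift}. Let $K$ and $C$ be given by Lemmas \ref{lift} and \ref{cantor}, and let $\mathcal K$ and $\Sigma$ be the corresponding sets of solutions. Property (i) is the conclusion of Lemma \ref{cantor}, read in the coordinate $k=0$ of $\mathcal L^\Z$.

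To prove (ii), first take $G$ constant. Then, for all $\epsilon,E>0$, there is $m$ such that all members of $\Sigma$ are within $\epsilon$ of each other on $[\tau_m,\tau_m+E]$. Next, fix distinct $\chi_1,\chi_2\in\mathcal K$ and a point $s_0$ with $\|\chi_1(s_0)-\chi_2(s_0)\|=4\epsilon_0>0$. For distinct $\varphi,\tilde\varphi\in\Sigma$ there is a continuous $G$ with $G\varphi=\chi_1$ and $G\tilde\varphi=\chi_2$, because $\Sigma$ is a Cantor set. By (i) and (\ref{sep}), the pair is frequently $(\epsilon_0,\epsilon_0/M_R)$-separated.

To prove (iii), let $\chi$ be a bounded solution with a periodic input $\xi$, and suppose that $\varphi\in\Sigma$ is not frequently separated from $\chi$. By (\ref{sep}), $\varphi(s)-\chi(s)\to0$ as $s\to\infty$. For any $\psi\in\mathcal K$, property (i) with $G\equiv\psi$ gives $\chi(\tau_{m_j}+\cdot)\to\psi$ along a return sequence. By Lemmas \ref{limit}(ii) and \ref{ident}, the input of $\psi$ is one of the finitely many shifts of $\xi$. Hence $\Gamma=\pi(K)$ is finite, which is impossible since it has no isolated points. $\square$

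\medskip
We next compare this with the theorem of Akhmet and Fen. Following \cite{AF}, call $F$ \emph{Li-Yorke chaotic} if it has periodic points of all periods and an uncountable set $\Lambda'$ of nonperiodic points such that
\begin{itemize}
\item $\liminf_k\|F^k(\eta)-F^k(\eta')\|=0$ for all $\eta,\eta'\in\Lambda'$;
\item $\limsup_k\|F^k(\eta)-F^k(\eta')\|>0$ whenever $\eta\in\Lambda'$ and $\eta'\neq\eta$ is periodic or belongs to $\Lambda'$.
\end{itemize}
Since inputs are two-sided, we assume that $\Lambda'\subset\bigcap_kF^k(\Lambda)$, as is implicit in \cite{AF}. For an $\omega$-periodic equation, a periodic solution will mean an $m\omega$-periodic one, $m\in\N$. On $\T_0$ this is no restriction, because all periods of $\T_0$ are commensurable with $\omega$.

\begin{definition}[\cite{AF}]\label{def}
An $\omega$-periodic equation is Li-Yorke chaotic if it has an $m\omega$-periodic solution for every $m\in\N$, and an uncountable scrambled set of bounded nonperiodic solutions, each of which is frequently separated from every periodic solution.
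\end{definition}

\begin{theorem}\label{thm2}
Let system (\ref{quasi}) satisfy the hypotheses of Lemma \ref{exist}, and let $F$ be Li-Yorke chaotic. Then the system is chaotic in the sense of Definition \ref{def} in each of the following cases:
\begin{enumerate}
\item[(a)] $F$ has positive topological entropy, which is automatic if $\Lambda$ is a segment;
\item[(b)] every input has only one bounded solution.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} Conditions (C1)--(C4) hold, and Lemma \ref{exist} provides the periodic solutions. By Lemma \ref{ident}, the input of an $m\omega$-periodic solution is $mp$-periodic. Case (a) therefore follows from Theorem \ref{thm1}. An interval map with a point of period three has positive entropy by \cite{BF}.

In case (b), let $\varphi_\zeta$ be the bounded solution with input $\zeta$. By Lemmas \ref{ident}--\ref{exist}, the map $\zeta\mapsto\varphi_\zeta$ is one-to-one and has a compact graph. It is thus a homeomorphism onto its image, and it is uniformly continuous together with its inverse. By uniqueness, $\varphi_{S^p\zeta}=\varphi_\zeta(\omega+\cdot)$.

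Suppose that $\liminf_k\|\zeta_k-\tilde\zeta_k\|=0$. By the uniform continuity of $F$, the two inputs are arbitrarily close on arbitrarily long and late blocks. The distance between $S^{ip}\zeta$ and $S^{ip}\tilde\zeta$ then has lower limit zero as $i\to\infty$, so $\varphi_\zeta,\varphi_{\tilde\zeta}$ is a proximal pair.

If a pair $\varphi_\zeta,\varphi_{\tilde\zeta}$ is not frequently separated, its difference tends to zero by (\ref{sep}). The distance between $S^{ip}\zeta$ and $S^{ip}\tilde\zeta$ then tends to zero, so $\zeta_k-\tilde\zeta_k\to0$. Choosing one input with $\zeta_0=\eta$ for each $\eta\in\Lambda'$ gives the required scrambled set. $\square$

\medskip
The hypotheses of \cite[Theorem 4.1]{AF} imply those of Lemma \ref{exist}, and they imply (b) by \cite[Section 3]{AF}. That theorem is therefore a special case of Theorem \ref{thm2}.

Finally, we show that Poisson stability is necessary. Let $\T_0=\bigcup_k[\theta_{2k-1},\theta_{2k}]$, with $\theta_{-1}=0$ and $\tau_k=\theta_{2k-1}$. Put $\delta_k=\theta_{2k+1}-\theta_{2k}$, and suppose that the pairs $a_k=(\theta_{2k}-\theta_{2k-1},\delta_k)$ lie in a compact subset of $(0,\infty)^2$. Call equation (\ref{main}), in any dimension, \emph{local} if
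$$
h(t,y,\eta)=H(a_{k-l},\dots,a_{k+l},y,\eta),\quad t\in[\theta_{2k-1},\theta_{2k}],
$$
for some $l\in\N$ and some continuous function $H$. Such an equation depends on time only through the nearby shape of the time scale, and it satisfies (C1).

\begin{theorem}\label{thm3}
Let $F$ have positive topological entropy. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The time scale is Poisson stable: there are $n_j\to\infty$ such that $a_{k+n_j}\to a_k$ for every $k$.
\item[(ii)] Every local equation satisfying (C2) and (C3) has a scrambled Cantor set of bounded solutions.
\item[(iii)] Every local equation satisfying (C2) and (C3) has a Li-Yorke pair of solutions defined on all of $\T_0$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} Assume (i). Then $\theta_{i+2n_j}-\tau_{n_j}\to\theta_i$ for every $i$. For every $s$ different from the points $\theta_i$, it follows that $\fl{s+\tau_{n_j}}-\tau_{n_j}\to\fl s$, and that $h(\fl{s+\tau_{n_j}},\cdot,\cdot)\to h(\fl s,\cdot,\cdot)$ uniformly on compact sets. By dominated convergence, $\{n_j\}$ is a return sequence. Theorem \ref{thm1} gives (ii), and (ii) implies (iii).

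Suppose that (i) fails. Then there are $l\in\N$ and $\epsilon>0$ such that
$$
\max_{|i|\le l}\|a_{k+i}-a_i\|\ge\epsilon\quad\text{for all }k\ge1 .
$$
Indeed, otherwise there are $k_j\ge1$ with $a_{i+k_j}\to a_i$ for all $i$. If $\{k_j\}$ is unbounded, then (i) holds. If it is bounded, then $\{a_k\}$ is periodic, and (i) holds again. Put
$$
r_k=\max\Big\{0,\ 1-\epsilon^{-1}\max_{|i|\le l}\|a_{k+i}-a_i\|\Big\}.
$$
Then $0\le r_k\le1$, $r_0=1$, and $r_k=0$ for $k\ge1$. The linear system
$$
u^\Delta=\frac{\zeta_k-u}{\delta_k},\qquad v^\Delta=r_k\,\frac{\zeta_k-v}{\delta_k},\qquad t\in[\theta_{2k-1},\theta_{2k}],
$$
is local and satisfies (C2). If $u(0)$ and $v(0)$ lie in the convex hull of $\Lambda$, then $u$ and $v$ stay there for $t\ge0$, so (C3) holds.

Every solution satisfies $u(\theta_1)=v(\theta_1)=\zeta_0$, and $v(t)=\zeta_0$ for all $t\ge\theta_1$. Two proximal solutions therefore have the same $\zeta_0$, and hence the same $\zeta_k$ for $k\ge0$. They coincide for $t\ge\theta_1$, so they are not frequently separated. Thus (iii) fails. $\square$

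\medskip
For instance, changing the length of a single gap of a periodic time scale $\T_0$ destroys all three properties.

\section{Examples}\label{sec5}

\noindent\textbf{Example 1.} We keep the linear part and the logistic map of the example in \cite{AF}, but take an arbitrarily large nonlinearity and a nonperiodic time scale. For any real $c_1$ and $c_2$, consider
\begin{equation}\label{pend}
y^{\Delta\Delta}(t)+5y^\Delta(t)+\frac{35}{2}y(t)+c_1\sin y(t)=c_2\cos\Big(\frac{\pi t}{3}\Big)+g(t,\zeta),\quad t\in\T_0,
\end{equation}
where
$$
\theta_{2k-1}=6k+\tfrac12\sin k,\qquad \theta_{2k}=6k+4+\tfrac12\sin(\sqrt2\,k),
$$
and $F(\eta)=3.9\,\eta(1-\eta)$ on $[0,1]$. This map has a point of period three, so its entropy is positive. The intervals of $\T_0$ have lengths in $[3,5]$, and the gaps have lengths in $[1,3]$. The first order system for $(y,y^\Delta)$ satisfies (C1) and (C2).

The linear part has the eigenvalues $\lambda=-\frac52+\frac{3\sqrt5}{2}i$ and $\bar\lambda$, with $|\lambda|<4.2$. In a complex coordinate $z$ given by a left eigenvector, the system reads $z^\Delta=\lambda z+w$. Here $|w|\le M$, with $M$ depending only on $c_1$ and $c_2$. On $[\theta_{2k-1},\theta_{2k}]$ we have
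$$
|z(t)|\le e^{-5(t-\theta_{2k-1})/2}|z(\theta_{2k-1})|+2M/5,
$$
and across a gap $|z(\theta_{2k+1})|\le14|z(\theta_{2k})|+3M$. Hence
$$
|z(\theta_{2k+1})|\le14e^{-15/2}|z(\theta_{2k-1})|+9M\le\tfrac12|z(\theta_{2k-1})|+9M .
$$
All solutions starting at $t=0$ are therefore bounded for $t\ge0$, and (C3) holds.

By Dirichlet's approximation theorem, there are $n_j\to\infty$ such that $n_j\to0$ and $\sqrt2\,n_j\to0$ modulo $2\pi$. Then $\theta_{i+2n_j}-6n_j\to\theta_i$ for all $i$. Since the cosine term is $6$-periodic, $\{n_j\}$ is a return sequence, as in the proof of Theorem \ref{thm3}. By Theorem \ref{thm1}, the system has a scrambled Cantor set of bounded solutions for all $c_1$ and $c_2$.

If $c_2=0$ and $c_1<-35/2$, the input $\zeta_k\equiv0$ has at least three constant solutions. Thus the uniqueness on which \cite{AF} relies really fails in this example.

\medskip
\noindent\textbf{Example 2.} We show that the assumptions (a) and (b) of Theorem \ref{thm2} cannot both be omitted. For $\alpha\in\{0,1\}^\N$, define $x^\alpha\in\{0,1,2\}^\Z$ by $x^\alpha_i=2$ for $i\le0$, $x^\alpha_{2^j}=\alpha_j$ for $j\ge1$, and $x_i^\alpha=0$ otherwise. Let $\Lambda$ be the smallest subshift that contains all $x^\alpha$ and the periodic sequences $(10^m)^\infty$, $m\ge0$. Let $F$ be the shift on $\Lambda$.

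Apart from the shifts of the points $x^\alpha$, the set $\Lambda$ contains only countably many points. These are the shifts of the periodic sequences above, the constant sequence $2$, and the binary sequences with at most one symbol $1$.

The map $F$ is Li-Yorke chaotic. It has all periods. For $\Lambda'$ take the points $x^\alpha$, where $\alpha$ runs over the indicators of an uncountable family of infinite sets with pairwise finite intersections. Any two of these points share long blocks of zeros and differ infinitely often. None of them is asymptotic to a periodic orbit, since each orbit accumulates on a sequence with a single $1$.

Identify $\Lambda$ with a homeomorphic copy in $[0,1]$. Let $r:\R\to[0,1]$ be a compactly supported Lipschitz function that equals $1$ at the points of $\Lambda$ with zeroth symbol $2$, and $0$ at its other points. Put $q(v)=\max\{-1,\min\{1,v\}\}$. On $\T=\Z$, with $\tau_k=k$, consider
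$$
u^\Delta=-u+\zeta_k,\qquad v^\Delta=-v+r(u)u+(1-r(u))q(v).
$$
This has the form (\ref{quasi}), with input $(\zeta_k,0)$, monodromy matrix $X=0$ and a bounded Lipschitz nonlinearity.

Every solution on $\Z$ satisfies $u(k+1)=\zeta_k$ and $|v(k)|\le1$. Moreover, $v(k+2)=\zeta_k$ if $r(\zeta_k)=1$, and $v(k+2)=v(k+1)$ otherwise. Thus $v$ is eventually constant, and its final value is $x^\alpha$ whenever the input passes through $x^\alpha$. All members of a scrambled set have the same final value of $v$, so they have only countably many inputs. Two members with the same input would eventually coincide. Hence every scrambled set is countable.

\section{Conclusion}\label{sec6}

For inputs of positive entropy, the transfer of chaos to a dynamic equation requires neither periodicity nor contraction. It is enough that the equation is Poisson stable, distinguishes its inputs and has bounded solutions. On unions of intervals, Poisson stability is necessary and sufficient for the transfer to hold for all local equations. For Li-Yorke chaotic maps of zero entropy, Example 2 shows that some further hypothesis is needed, and either (C5) or, for periodic quasilinear systems, uniqueness will serve. The proof of Theorem \ref{thm1} is not constructive, and it makes no claim that the scrambled solutions are stable or attracting.

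\end{document}
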